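\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PV}{\mathrm{PV}}
\newcommand{\BASIC}{\mathrm{BASIC}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\one}{\mathrm{one}}
\newcommand{\Room}{\mathrm{Room}}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\TB}{\mathsf{B}}
\newcommand{\TC}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\begin{document}

\title[Consistency of $\PV$ with case analysis in place of induction]{Unprovability of the consistency of a fragment of $\PV$ with case analysis in bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss's $S^1_2$ is known to prove the consistency of the tree-like equational system obtained from $\PV$ by deleting induction, also when propositional logic is added. We show that proof by cases, according to whether a string is empty or begins with $0$ or with $1$, restores the entire consistency strength of $\PV$. Over $S^1_2$, the consistency of a finite fragment of the system with case analysis is equivalent to $\Con(\PV)$, even for tree-like, purely equational proofs. The same equivalence holds for induction-free $\PV$ with propositional logic and the $\BASIC$ axioms.

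We also show that these statements are unprovable in $S_2$, and even in $V^1_2$. This extends the theorem of Buss and Ignjatovi\'c from $S^1_2$ to the whole of Buss's hierarchy. It rules out the proposal to separate $S^1_2$ from $S_2$ by proving the consistency of their system in $S_2$.

The main step constructs a model of polynomial time arithmetic from an arbitrary model of the recursion equations with case analysis. Short equational proofs can certify that this model contains doubly exponential numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the main problems about Buss's theories $S^1_2\subseteq S^2_2\subseteq\cdots$ \cite{Buss} is whether $S^1_2$ differs from their union $S_2$. G\"odel's second incompleteness theorem suggests looking for a theory whose consistency is provable in $S_2$ and unprovable in $S^1_2$.

Such a theory must be very weak. Robinson's $Q$ was excluded by Wilkie and Paris \cite{WP}, and the bounded proofs of $S^1_2$ were excluded by Pudl\'ak \cite{Pudlak}. The quantifier-free fragments of Cook's $\PV$ \cite{Cook} remained as candidates. Buss and Ignjatovi\'c \cite{BI} proved that $S^1_2$ does not prove the consistency of their induction-free version of $\PV$, which has propositional logic, substitution, and a list $\BASIC^e$ of arithmetical axioms.

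Meanwhile, consistency proofs were found for increasingly large fragments. Beckmann \cite{Beckmann} refuted a conjecture of Takeuti by proving in $S^1_2$ the consistency of closed equational reasoning from recursion equations. Yamagata \cite{Y18} treated in $S^2_2$ the tree-like system $\PV^-$, which also has substitution. Beckmann and Yamagata \cite{BY} lowered the meta-theory to $S^1_2$. Recently Yamagata \cite{Y26} added propositional logic, still within $S^1_2$, for tree-like proofs with substitution and for DAG-like proofs without it. The goal formulated in \cite[Section 8.4]{Y18} is to reach the system of Buss and Ignjatovi\'c by a proof in $S_2$. This would give $S^1_2\ne S_2$.

We show that this goal cannot be reached, and that the obstacle appears before any arithmetical axiom is added. Consider the rule
\begin{equation}\label{eq:rule}
\frac{t(\eps)=u(\eps)\qquad t(s_0x)=u(s_0x)\qquad t(s_1x)=u(s_1x)}{t(x)=u(x)},
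\end{equation}
where $\eps$ is the empty string and $s_0,s_1$ are the binary successors. This is induction on notation with the induction hypothesis deleted. Theorem \ref{thm:equiv} states that, over $S^1_2$, the consistency of each of the following systems is \emph{equivalent} to that of full $\PV$:
\begin{itemize}
\item a finite fragment of tree-like, purely equational $\PV^-$ with rule \eqref{eq:rule};
\item propositional reasoning about closed terms from finitely many recursion equations and the axiom that a string is empty or a successor;
\item induction-free $\PV$ with propositional logic and $\BASIC$, with or without substitution.
\end{itemize}
These statements axiomatize the $\forall\Pi^b_1$ sentences provable by doubly exponential time reasoning (Definition \ref{def:2exp}). Theorem \ref{thm:unprov} states that they are unprovable in the exponential time theory $V^1_2$, and hence in $S_2$.

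Provability of $\Con(\PV)$ in doubly exponential time arithmetic is due to Dowd \cite{Dowd}, who asked whether single exponential time suffices. Theorem \ref{thm:unprov} gives a negative answer when the latter is formalized by $V^1_2$. Its diagonal argument follows the ideas of Pudl\'ak \cite{Pudlak}, Takeuti \cite{Takeuti} and Kraj\'\i\v cek \cite{K90}. Short terms with large values are also used in the work of Adamowicz \cite{Adamowicz} and Ko\l odziejczyk \cite{Kol} on Herbrand consistency, where the object theories have Skolemized induction axioms. Replacing a long induction by a shorter one goes back to Solovay's shortening of cuts (see \cite{HP}), and was applied to induction-free theories in \cite{BI}. Our contribution is to simulate induction of doubly exponential length by closed, tree-like proofs, and to do so from case analysis alone.

The strategy is as follows. In a model of the recursion equations with case analysis, a term can branch on a condition $t=\eps$, which we call a \emph{test}. We study segments of unary numbers on which induction holds for tests, and call them \emph{scales}. The numerals up to $m$ form a scale, and each instance of this fact has a proof of size polynomial in $m$ and the size of the instance. Binary search should then turn a scale of length $n$ into a scale of length $2^n$.

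The difficulty is that an equation between arbitrary terms is not a test, so equations cannot be proved by induction on a scale. We identify elements that no test distinguishes, and prove that in the quotient a recursion along a scale has a unique solution (Lemma \ref{lem:unique}). This recovers enough of the uniqueness rule of Goodstein \cite{Goodstein}, which is the induction rule of equational $\PV$. It follows that the union of all scales carries a model of polynomial time arithmetic, and that binary search can be applied twice. Herbrand's theorem converts the construction into short equational proofs.

Section \ref{sec:pre} lists the results that we quote, and Section \ref{sec:PV} defines the systems. Section \ref{sec:basic} develops equational reasoning with tests. Section \ref{sec:scales} contains the construction with scales. Section \ref{sec:elim} eliminates induction, first using case analysis and then using $\BASIC$. Section \ref{sec:con} proves the two theorems, and Section \ref{sec:discuss} discusses their scope.

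\section{Preliminary}\label{sec:pre}

We include the function symbols of $\PV$ in the language of $S^1_2$. Every $\forall\Pi^b_1$ sentence can then be written as $\forall a\,\psi(a)$ with $\psi$ open. The length of a string, or of the binary notation of a number, is $|x|$. We write $\Log$ for the numbers of the form $|x|$, and put $\lambda(x)=|||x|||$.

A statement marked ($S^1_2$) is provable in $S^1_2$. When we say that a family of formulas has \emph{short} proofs, we mean that a polynomial time algorithm produces the proofs, provably in $S^1_2$. Our algorithms concatenate instances of fixed derivations, and are verified by length induction.

\begin{definition}\label{def:2exp}
A sentence $\forall a\,\psi(a)$ with $\psi$ open is \emph{2-Exp provable} if, for some $k$,
\[
S^1_2\vdash |a|^k\le\lambda(x)\to\psi(a).
\]
\end{definition}

We use the two-sorted theories of Cook and Nguyen \cite{CN}, whose objects are numbers and bounded sets of numbers. A formula is $\Sigma^B_0$ if all its quantifiers are bounded number quantifiers. The number axioms of $V^0$ say that $\le$ is a linear order with least element $0$ and immediate successor $x+1$, that nonzero numbers are successors, that $+$ and $\cdot$ obey their recursion equations, and that $x\le x+y$. The set axioms are extensionality, the definition of $|Z|$ as the least strict upper bound of $Z$, and bounded $\Sigma^B_0$ comprehension. The theory $TV^0$ is obtained by adding \emph{bit recursion}
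\[
\exists Z\,\forall y<n\,\bigl(y\in Z\leftrightarrow\varphi(y,Z\cap[0,y))\bigr)
\]
for $\Sigma^B_0$ formulas $\varphi$. We quote the following facts.

\begin{enumerate}
\item[(F1)] Every open theorem of $S^1_2$ is a theorem of $\PV$ \cite[Chapter 6]{Buss}.
\item[(F2)] $V^1$ and $TV^0$ prove the same $\Sigma^B_0$ formulas. The RSUV isomorphism identifies $V^1$ with $S^1_2$, the numbers of $V^1$ corresponding to $\Log$ and its sets to binary notations \cite[Chapter VIII]{CN}.
\item[(F3)] The relation $y=2^x$ has a $\Delta_0$ definition for which $I\Delta_0$, and hence $V^0$, proves the usual laws other than totality \cite[Chapter V]{HP}.
\item[(F4)] Let $\mathcal N\models S^1_2$, and let $J$ be an initial segment closed under $\#$ and bounded by an element of $\Log$. Then $J$, with the subsets coded in $\mathcal N$, is a model of $V^1_2$ \cite{K90,K95}.
\end{enumerate}

The theory $V^1_2$ contains $S_2$. The axiom $\Omega_k$ states that $\omega_k$ is total, where $\omega_0(x)=x^2$ and $\omega_{k+1}(x)=2^{\omega_k(|x|)}$. We write $V^1_2+\Omega$ for $V^1_2$ with all the axioms $\Omega_k$.

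\section{PV and related systems}\label{sec:PV}

\subsection{Defining axioms and equality}

The system $\PV^-$ is that of \cite{Y18}. Its function symbols are generated from $\eps,s_0,s_1$, constant functions and projections by composition and by recursion
\[
f(\eps,\vec x)=g(\vec x),\qquad f(s_iy,\vec x)=h_i(y,f(y,\vec x),\vec x)\quad(i=0,1).
\]
Its axioms are the defining equations. Its rules are reflexivity, symmetry, transitivity, congruence and substitution, and its proofs are trees.

We use only symbols that are provably of polynomial growth. Identify strings with numbers by dyadic notation. A symbol is \emph{feasible} if it and the symbols in its definition can be interpreted by polynomial time functions for which $S^1_2$ proves the defining equations. A recursion from feasible symbols is feasible whenever $S^1_2$ proves a polynomial bound on the lengths of its values.

Let $E$ be a finite set of equations. A \emph{ground derivation} from $E$ is a tree-like derivation of a closed equation from closed instances of members of $E$, by reflexivity, symmetry, transitivity and congruence. The sentence $\Con_0(E)$ says that $s_0\eps=s_1\eps$ has no ground derivation from $E$.

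\subsection{Case analysis}

Define $P\eps=\eps$ and $Ps_ix=x$, and let
\[
K(\eps,u,v,w)=u,\qquad K(s_0x,u,v,w)=v,\qquad K(s_1x,u,v,w)=w.
\]
The \emph{case rule} is \eqref{eq:rule}, and the \emph{case axiom} is
\begin{equation}\label{eq:axiom}
x=\eps\ \vee\ x=s_0Px\ \vee\ x=s_1Px.
\end{equation}
Let $\TC$ be the universal first-order theory consisting of the defining equations of the feasible symbols, the case axiom, and $s_0\eps\neq s_1\eps$. A \emph{case identity} is an equation that holds in every model of $\TC$.

\subsection{Limited recursion and induction}\label{subsec:B}

The system $\TB$ is a quantifier-free theory of numbers. It starts from Buss's symbols $0,S,+,\cdot,\half{x},|x|,\#,\le$ and his 32 axioms $\BASIC$ \cite{Buss}. New symbols are introduced by explicit definitions $f(\vec x)=t(\vec x)$ and by limited recursion on notation:
\begin{gather*}
f(0,\vec x)=g(\vec x),\\
2y+i\ne0\ \to\ f(2y+i,\vec x)=\min\{h_i(y,f(y,\vec x),\vec x),\ k(2y+i,\vec x)\}.
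\end{gather*}
Here $g,h_0,h_1,k$ are terms, and $u=\min\{v,w\}$ abbreviates $(v\le w\to u=v)\wedge(w\le v\to u=w)$. The logic is a Frege system with equality axioms and substitution. Thus $\TB$ is an induction-free system of the kind considered in \cite{BI}, with only the original $\BASIC$ axioms; see Section \ref{subsec:BI}.

We take $\PV$ to be $\TB$ with the rule that infers $\theta(x)$ from $\theta(0)$ and $\theta(\half x)\to\theta(x)$, for open $\theta$. Proofs in $\TB$ and $\PV$ may be DAG-like. As in \cite{Y18}, the code of a function symbol contains its whole definition, written as a tree.

A \emph{ground proof} in $\TB$ is a Frege proof from closed instances of the axioms. The sentence $\Con_0(\TB)$ says that there is no ground proof of a contradiction. Requiring ground proofs to be trees makes no difference, by Kraj\'\i\v cek's simulation of Frege proofs by tree-like ones \cite{K95}, which we recall in Lemma \ref{lem:tree}.

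\section{Basic properties of case analysis}\label{sec:basic}

From here to the end of Section \ref{subsec:cases}, all symbols are feasible string symbols. We write $0$ for $\eps$ and $S$ for $s_0$.

A \emph{test} is a term $t$, read as the assertion $t=0$. Put
\begin{align*}
\neg t&=K(t,S0,0,0), & (t\to u)&=K(t,u,0,0),\\
t\wedge u&=K(t,u,S0,S0), & \one(t)&=K(t,S0,S0,0).
\end{align*}
In a model of $\TC$ the alternatives in \eqref{eq:axiom} exclude one another, since otherwise $K$ would identify all elements. So these connectives have their classical meanings, $\one(t)$ says that $t$ begins with $s_1$, and $K(t,u,v,v)$ provides definition by cases on a test. A test $t$ is \emph{valid} if $t=0$ is a case identity.

The first lemma uses a decomposition familiar from the algebra of conditionals; compare \cite{BT}.

\begin{lemma}\label{lem:complete}
Every case identity is derivable in $\PV^-$ with the case rule, using feasible symbols only.
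\end{lemma}

\begin{proof}
Let $\pi_0(x,y)=K(x,y,0,0)$, $\pi_1(x,y)=K(x,0,y,0)$ and $\pi_2(x,y)=K(x,0,0,y)$. The case rule on $x$ gives
\begin{gather*}
\pi_j(x,f(y_1,\dots,y_r))=\pi_j\bigl(x,f(\pi_j(x,y_1),\dots,\pi_j(x,y_r))\bigr),\\
y=K(x,\pi_0(x,y),\pi_1(x,y),\pi_2(x,y)),\\
\pi_0(x,x)=\pi_0(x,\eps),\qquad \pi_{i+1}(x,x)=\pi_{i+1}(x,s_iPx).
\end{gather*}
Take a nontrivial subdirectly irreducible algebra satisfying all derivable equations, and an element $a$ of it. By the first line, the three relations $\pi_j(a,u)=\pi_j(a,v)$ are congruences. By the second, their intersection is equality, so one of them is equality. By the third, $a$ satisfies \eqref{eq:axiom}. Nontriviality and the equations for $K$ give $s_0\eps\ne s_1\eps$. The algebra is therefore a model of $\TC$. The lemma follows from Birkhoff's subdirect representation and completeness theorems.
\end{proof}

A \emph{test proof over $E$} is a sequence of closed tests. Each line $t$ either comes with a ground derivation of $t=0$ from $E$, or follows from two earlier lines by modus ponens. Any fixed inference between tests that is valid in $\TC$ becomes available after one case identity is added to $E$.

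\begin{lemma}[$S^1_2$]\label{lem:tree}
For a fixed finite set $E_0$ of case identities, every test proof of $t$ over $E$ can be converted into a ground derivation of $t=0$ from $E\cup E_0$.
\end{lemma}

\begin{proof}
The chain $u=(0\to u)=(t\to u)=0$ simulates modus ponens and uses each premise once. Let the lines be $t_1,\dots,t_r$. Put $\Gamma_0=0$ and $\Gamma_i=t_i\wedge\Gamma_{i-1}$. For $j<i$, the tautologies $x\wedge y\to x$ and $(y\to z)\to(x\wedge y\to z)$ give a tree-like derivation of $\Gamma_{i-1}\to t_j$ in $O(i)$ steps. From two of these, or from the derivation supplied with $t_i$, a fixed number of further tautologies give $\Gamma_{i-1}\to\Gamma_i$. Now derive $\Gamma_1,\dots,\Gamma_r$ in turn, using each once, and finally $t_r$.
\end{proof}

Write $\overline w$ for the constructor term denoting the string $w$. For $m\in\Log$, write $\overline m$ for $S^m0$.

\begin{lemma}[$S^1_2$]\label{lem:eval}
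For each fixed term $t$, the equations $t(\overline{w_1},\dots,\overline{w_r})=\overline{t(w_1,\dots,w_r)}$ have short ground derivations from finitely many defining equations.
\end{lemma}

\begin{proof}
Use external induction on the definition of $t$, evaluating arguments first. For a recursion, the derivation for $f(s_i\overline w,\dots)$ uses the derivation for $f(\overline w,\dots)$ once, followed by an evaluation of $h_i$. All values have polynomial length by feasibility.
\end{proof}

A ground derivation of $s=s'$ gives one of $(\theta(s)\to\theta(s'))=0$, by congruence and the identity $(x\to x)=0$. Hence evaluation can also be used inside a test.

\section{Scales}\label{sec:scales}

Let $M\models\TC$. In this section, \emph{functions} and \emph{tests} are given by terms with parameters from $M$. We call $M$ \emph{reduced} if any two different elements are distinguished by a test.

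For any $M$, put $a\approx b$ if $a$ and $b$ satisfy the same tests. Replacing arguments one at a time shows that $\approx$ is a congruence. The class of $0$ is $\{0\}$, and $\one$ distinguishes $s_0\eps$ from $s_1\eps$. Thus $M/{\approx}$ is a reduced model of $\TC$, and the quotient map preserves the truth and falsity of every test. \emph{For the rest of this section $M$ is reduced.}

We display recursions only for $0$ and $Sy$; the right-hand side for $s_1y$ is the same as for $Sy$. Every recursion must be feasible. Statements about lengths refer to ordinary strings, with the parameters treated as variables, and are provable in $S^1_2$. A function is \emph{capped} if the length of its value is bounded by a polynomial in the lengths of its parameters, independently of its arguments. A recursion with a capped step is feasible.

We use the unary operations
\begin{align*}
x\oplus0&=x,& x\otimes0&=0,& x\ominus0&=x,\\
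x\oplus Sy&=S(x\oplus y),& x\otimes Sy&=(x\otimes y)\oplus x,& x\ominus Sy&=P(x\ominus y).
\end{align*}
On strings they add, multiply and subtract lengths.

\subsection{Search and uniqueness}

\begin{definition}
A \emph{scale} consists of a set $A\subseteq M$, a capped function $\rho\colon M\to A$ that is the identity on $A$, and a test $\le$ that linearly orders $A$, with the following properties.
\begin{enumerate}
\item $0$ is the least element of $A$, and there is a greatest element $N$. For $x<N$ in $A$, the element $Sx$ belongs to $A$ and is the immediate successor of $x$.
\item If a test holds at $0$ and passes from $x$ to $Sx$ for all $x<N$ in $A$, then it holds throughout $A$.
\end{enumerate}
\end{definition}

Equality of elements of $A$ is expressed by the test $x\le y\wedge y\le x$. Every nonzero element of $A$ is the successor of a smaller one, by induction on the test
\[
x=0\ \vee\ (\rho Px<N\wedge \rho S\rho Px=x).
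\]
Every segment $[0,n]$ of a scale is a scale, and so is $\{0,S0\}$.

\begin{lemma}\label{lem:search}
For a scale $A$ and a test $\theta(x,\vec p)$, there is a capped function of $\vec p$, with values in $A$, that gives the greatest $x\in A$ satisfying $\theta(x,\vec p)$ whenever some $x\in A$ satisfies it.
\end{lemma}

\begin{proof}
Let $f(0)=0$, and let $f(Sy)$ be $Sy$ if $\theta(Sy,\vec p)$ and $f(y)$ otherwise. Then $|f(y)|\le|y|$. Fix $x\in A$ satisfying $\theta$. Induction on $y$ gives
\[
x\le y\ \to\ x\le\rho f(y)\wedge\theta(\rho f(y),\vec p).
\]
So $\rho f(N)$ is the required function.
\end{proof}

It follows that tests are closed under quantification over a scale, and that least solutions can be found as well.

Given a scale and a function $h(y,z)$, consider the recursion that runs $h$ from the value $z$ at stage $i$:
\begin{equation}\label{eq:run}
G(0,i,z)=z,\qquad
G(Sy,i,z)=\begin{cases}z&\text{if }y<i,\\ h(y,G(y,i,z))&\text{otherwise.}\end{cases}
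\end{equation}
We call $h$ \emph{tame} in either of the following situations.
\begin{enumerate}
\item[(a)] $|h(y,z)|\le|z|+r$, where $r$ is a polynomial in the lengths of the parameters.
\item[(b)] The test for $x\le y$ is $x\ominus y=0$, the recursion \eqref{eq:run} is feasible, and on strings $h(y,z)$ depends on $y$ only through $|y|$, provably in $S^1_2$.
\end{enumerate}

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $A$ be a scale, $n\in A$, and $h$ be tame. Suppose that functions $a,b$ satisfy $a(0)=b(0)$ and
\[
a(Sy)=h(y,a(y)),\qquad b(Sy)=h(y,b(y))
\]
for all $y<n$ in $A$. Then $a(n)=b(n)$.
\end{lemma}

\begin{proof}
We may assume $n=N$. In both situations $G$ is feasible. For $i\in A$ we have $G(i,i,z)=z$, since $i$ is $0$ or the successor of a smaller element.

Fix a test $\theta$, and write $\Theta(i,z)$ for $\theta(G(N,i,z))$. Call $(i,z)\in A\times M$ \emph{bad} if $i<N$ and the tests $\Theta(i,z)$ and $\Theta(Si,h(i,z))$ have different truth values. Badness is a test.

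Suppose that a function $g$ satisfies $g(Sy)=h(y,g(y))$ for $k\le y<N$, and that no pair $(y,g(y))$ with $y\ge k$ is bad. By induction, $\Theta(y,g(y))$ has the same truth value for all $y\ge k$. Hence
\begin{equation}\label{eq:constant}
\Theta(k,g(k))\leftrightarrow\theta(g(N)).
\end{equation}

Now let $(i,z)$ be bad, and take $k=Si$ and $g(y)=G(y,i,z)$. Then \eqref{eq:constant} reads $\Theta(Si,h(i,z))\leftrightarrow\Theta(i,z)$, which is false. Therefore $(y,G(y,i,z))$ is bad for some $y>i$.

We iterate this step. By Lemma \ref{lem:search}, let $i(z)$ be the greatest $i$ for which $(i,z)$ is bad. Let $j(z)$ be the greatest $y$ for which $(y,G(y,i(z),z))$ is bad. Define
\[
Z(0)=z,\qquad
Z(Ss)=\begin{cases}G(j(Z(s)),i(Z(s)),Z(s))&\text{if }(i(Z(s)),Z(s))\text{ is bad},\\ Z(s)&\text{otherwise.}\end{cases}
\]

This recursion is feasible. In situation (a), each step adds a polynomial amount to the length, because $j$ is capped. In situation (b), $S^1_2$ proves that strings with $|i|<|N|$ satisfy $G(N,i,z)=G(N,Si,h(i,z))$: the two runs agree at length $|i|+1$ and follow the same recursion afterwards. So no pair of ordinary strings is bad, and on strings $Z$ is constant.

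If some $(i,z)$ is bad in $M$, induction on $s\in A$ shows that $(i(Z(s)),Z(s))$ is bad and $i(Z(s))\ge s$. This is impossible for $s=N$. Hence there are no bad pairs. Applying \eqref{eq:constant} with $k=0$ to $a$ and to $b$ gives $\theta(a(N))\leftrightarrow\theta(b(N))$. Since $\theta$ was arbitrary and $M$ is reduced, $a(N)=b(N)$.
\end{proof}

Membership in a scale need not be a test, so we establish it indirectly. Let $A,B$ be scales, and let $a(Sy)=h(a(y))$ with $a(0)\in B$ and $h$ as in (a). The \emph{$B$-copy} of $a$ is
\[
b(0)=a(0),\qquad b(Sy)=\rho_B(h(b(y))).
\]
It maps $A$ into $B$. If $h(b(y))\in B$ for all $y<n$ in $A$, then $b$ obeys the same recursion as $a$. In that case Lemma \ref{lem:unique} gives $a(y)=b(y)\in B$ for all $y\le n$.

\begin{lemma}\label{lem:compare}
Of any two scales, one is an initial segment of the other.
\end{lemma}

\begin{proof}
Let $b$ be the $B$-copy of the identity function, with $h=S$. Let $n$ be the least $y\in A$ with $b(y)=N_B$, or $N_A$ if there is none. For $y<n$ we have $Sb(y)\in B$, so $y=b(y)\in B$ for all $y\le n$. Fix $z\in B$. Induction on $y\le n$ shows that $z\le_B y$ if and only if $z=x$ for some $x\le_A y$; here equality is tested in $B$. Thus $[0,y]_A=[0,y]_B$ for every $y\le n$. Finally, $n$ is $N_A$ or $N_B$.
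\end{proof}

Let $I$ be the union of all scales. It is linearly ordered, and induction for tests holds on $I$.

\subsection{A model of polynomial time arithmetic}

\begin{lemma}\label{lem:build}
Let a test $\preceq$ linearly preorder $M^k$, with associated equivalence $\sim$, a least element $o$, and a greatest element. Let a tuple of functions $c\mapsto c^+$ give an immediate successor of every non-greatest $c$. Assume the following.
\begin{enumerate}
\item[(i)] Induction from $o$ along $c\mapsto c^+$ holds for $\sim$-invariant tests.
\item[(ii)] A function $v$ is constant on $\sim$-classes, $v(o)=0$, and $v(c^+)=Sv(c)$ for non-greatest $c$.
\item[(iii)] A tuple $\beta$ of capped functions satisfies $\beta(0)\sim o$, and $\beta(Sx)\sim\beta(x)^+$ whenever $\beta(x)$ is not greatest.
\end{enumerate}
Then the range of $v$ is a scale, and $v$ induces an order isomorphism from $M^k/{\sim}$ onto it.
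\end{lemma}

\begin{proof}
The test $\beta(v(c))\sim c$ is invariant, and holds everywhere by (i)--(iii). Take $\rho=v\circ\beta$, and let $x\le y$ be $\beta(x)\preceq\beta(y)$. Induction for a test $\theta(x)$ follows from (i) applied to $\theta(v(c))$.
\end{proof}

\begin{lemma}\label{lem:closed}
$I$ is closed under $S,\oplus,\otimes,\ominus$. For $x,y\in I$, we have $x\le y$ if and only if $x\ominus y=0$.
\end{lemma}

\begin{proof}
Let $A$ be a scale with $N\ne0$. Preorder $M^2$ by comparing the pairs $(\rho a,\rho b)$ lexicographically, and put
\[
v(a,b)=(SN\otimes\rho a)\oplus\rho b.
\]
For condition (i) of Lemma \ref{lem:build}, use induction on $b$ within each row, and then induction on $a$ for the first elements of the rows. For (ii), the defining equations give $v(a,Sb)=Sv(a,b)$ when $b<N$, and $v(Sa,0)=Sv(a,N)$ when $a<N$. For (iii), take the two digits of a counter, both starting at $0$. Let $\beta_2(Sx)$ be $0$ if $\rho\beta_2(x)=N$, and $S\rho\beta_2(x)$ otherwise. Let $\beta_1(Sx)$ be $S\rho\beta_1(x)$ in the first case, and $\rho\beta_1(x)$ in the second.

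We obtain a scale $B$. By uniqueness, $v(0,x)=0\oplus x=x$ for $x\in A$. Thus $A\subseteq B$ and $SN=v(S0,0)\in B$. We claim that for $a,y\in A$ and $u\in B$,
\begin{equation}\label{eq:add}
u\le v(a,0)\quad\Longrightarrow\quad u\oplus y\in B\ \text{ and }\ u\oplus y\le v(a,y).
\end{equation}
Indeed, the $B$-copy $b$ of $y\mapsto u\oplus y$ satisfies $b(y)\le v(a,y)$ by induction. So $Sb(y)\in B$ for $y<N$, and the copy equals the original. Taking $a=S0$ shows that sums of elements of $A$ lie in $B$.

For $x\in A$, let $b$ now be the $B$-copy of $y\mapsto x\otimes y$. By \eqref{eq:add} and induction, $b(y)\le v(y,0)$. Hence $b(y)\oplus x\in B$, and so $x\otimes y\in B$ for $y\in A$. Since $P$ maps $A$ into itself, the $A$-copy of $y\mapsto x\ominus y$ shows that $x\ominus y\in A$.

Finally, $Sx\ominus Sy=x\ominus y$ for $y\in A$, by uniqueness with $h=P$. Induction on $y$ now proves the test $\forall x\in A\,(x\le y\leftrightarrow x\ominus y=0)$, the step treating $x=0$ and successors separately.
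\end{proof}

From now on, $x\le y$ denotes the test $x\ominus y=0$, and $x<y$ denotes $\neg(y\le x)$.

Translate bounded formulas $\varphi$ into tests $\varphi^*$ as follows. Replace $0,1,+,\cdot$ by $0,S0,\oplus,\otimes$, express equality by two inequalities, and use the connectives of Section \ref{sec:basic}. Translate $\forall x\le t\,\varphi(x)$ by $q(St)$, where $q(0)=0$, and $q(Sx)$ is $q(x)$ if $\varphi^*(x)$ and $S0$ otherwise. The translation also applies when $\varphi$ has additional atomic formulas given by tests.

For numbers in $I$, the test $\varphi^*$ agrees with $\varphi$. The quantifier case follows by induction on the bound, using Lemma \ref{lem:search}. On ordinary strings, $\varphi^*$ expresses $\varphi$ about the lengths of its number arguments, provably in $S^1_2$.

Let $\mathcal S$ consist of the sets $\{x\in I: x<n\wedge\theta(x)\}$, where $n\in I$ and $\theta$ is a test.

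\begin{proposition}\label{prop:model}
$(I,\mathcal S)$ is a model of $TV^0$.
\end{proposition}

\begin{proof}
The number axioms follow from Lemmas \ref{lem:compare} and \ref{lem:closed}, with $x\le x\oplus y$ proved by induction. Lemma \ref{lem:search} supplies $|Z|$, and the translation supplies comprehension.

For bit recursion, consider any function $T$ with $T(Sy)\in\{s_0T(y),s_1T(y)\}$. Uniqueness in the variable $k$, with $h=P$, gives
\begin{equation}\label{eq:table}
T(y)\ominus k=T(y\ominus k)\qquad(k\le y\text{ in }I).
\end{equation}
Let $T(0)=0$. Let $T(Sy)$ be $s_1T(y)$ if
\[
\varphi\bigl(y,\{j<y:\one(T(y)\ominus(y\ominus Sj))\}\bigr),
\]
and $s_0T(y)$ otherwise. The condition translates into a test in $y$ and $T(y)$, after any occurrence of the length of the set is replaced by its bounded definition. The recursion is feasible since $|T(y)|=|y|$. By \eqref{eq:table}, the displayed set is $\{j<y:\one(T(Sj))\}$. Thus $Z=\{j<n:\one(T(Sj))\}$ is as required.
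\end{proof}

\subsection{Exponentiation}

Let $\Room(n,X)$ be the translation of $\exists y\le X\,(y=2^n)$. On strings it says that $2^{|n|}\le|X|$. The point of the next lemma is that $X$ is \emph{not} assumed to belong to $I$.

\begin{lemma}\label{lem:exp}
There is a term $e(n,X)$, independent of $M$, with the following property. If $n\in I$, $X\in M$ and $\Room(n,X)$, then $e(n,X)\in I$ and $I\models e(n,X)=2^n$.
\end{lemma}

\begin{proof}
Regard each $c\in M$ as a code of the set $[c]=\{i<n:\one(c\ominus i)\}$. Every test $\theta(i,\vec p)$ defines a subset of $[0,n)$ whose code is a capped function of $\vec p$. Namely, let $T(0)=0$, and let $T(Sy)$ be $s_1T(y)$ if $\theta(n\ominus Sy,\vec p)$ and $s_0T(y)$ otherwise. By \eqref{eq:table}, $T(n)$ is such a code.

Preorder $M$ by comparing the sets $[c]$ as binary numbers, with position $i$ having weight $2^i$. In $V^0$ this is a linear order on subsets of $[0,n)$. Its successor operation inserts the least missing position and removes all smaller ones. Coding gives a capped function $c^+$ for this operation. Put $o=0$, $\beta(0)=0$ and $\beta(Sx)=\beta(x)^+$. This is condition (iii) of Lemma \ref{lem:build}.

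\emph{Condition} (i). Suppose that an invariant test $\theta$ holds at $o$, is preserved by successors, and fails at $c'$. Let $\eta(c)$ be $\theta(c)\wedge c\preceq c'$. Then $\eta$ is preserved by successors, holds at the empty set and fails at $[0,n)$. By recursion on codes, define $U_0=\emptyset$ and, with $k=n\ominus Sy$,
\[
U_{Sy}=\begin{cases}U_y\cup\{k\}&\text{if }\eta(U_y\cup[0,k)),\\ U_y&\text{otherwise.}\end{cases}
\]
Induction on $y\le n$ gives
\[
U_y\subseteq[n\ominus y,n),\qquad \eta(U_y),\qquad\neg\eta(U_y\cup[0,n\ominus y)),
\]
because $U_y\cup\{k\}$ is the successor of $U_y\cup[0,k)$. At $y=n$ this is a contradiction.

\emph{Condition} (ii). Let $d(0)=0$ and $d(Su)=SSd(u)$, and put
\[
h_c(y,z)=\begin{cases}
z&\text{unless }\Room(n,X)\wedge y<n,\\
Sd(z)&\text{otherwise, if }\one(c\ominus(n\ominus Sy)),\\
d(z)&\text{in the remaining case.}
\end{cases}
\]
On strings, a run of $h_c$ makes at most $|n|$ doublings, and makes none unless $2^{|n|}\le|X|$. Its values have length at most $(|z|+1)(|X|+1)$. So $h_c$ is tame by (b). Define
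\[
V(0,c)=0,\qquad V(Sy,c)=h_c(y,V(y,c)),\qquad v(c)=V(n,c).
\]
If $[c]=[c']$, the functions $V(\cdot,c)$ and $V(\cdot,c')$ obey the same recursion below $n$, so $v(c)=v(c')$. The constant function $0$ obeys the recursion for $o$, so $v(o)=0$.

Suppose that $c$ is not greatest, and let $r<n$ be the stage at which its least missing position is read. Before stage $r$, the codes $c$ and $c^+$ supply the same bits. At stage $r$ they supply $0$ and $1$ respectively, and afterwards $1$ and $0$. Put
\[
b(y)=V(y,c)\quad(y\le r),\qquad b(y)=SV(y,c)\quad(y>r).
\]
Then $b$ obeys the recursion for $c^+$. This is immediate for $y\le r$, and for $r<y<n$ we have
\[
b(Sy)=SSd(V(y,c))=d(SV(y,c))=d(b(y)).
\]
Uniqueness gives $v(c^+)=b(n)=Sv(c)$.

By Lemma \ref{lem:build}, all values of $v$ lie in $I$. Let $c_y$ be the code of $[0,y)$, and put $e(n,X)=Sv(c_n)$. For $y\le n$, the function $j\mapsto V(j\ominus(n\ominus y),c_n)$ obeys the recursion for $c_y$. Hence $V(y,c_n)=v(c_y)\in I$. Also $d(u)=u\oplus u$ on $I$, by uniqueness with $h=SS$. Since $SV(Sy,c_n)=d(SV(y,c_n))$ for $y<n$, induction shows that $I\models SV(y,c_n)=2^y$ for all $y\le n$.
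\end{proof}

Define a test and two function symbols by
\begin{align*}
\Cert(j,Y,X)&=\Room(j,Y)\wedge\Room(e(j,Y),X),\\
F_1(j,Y)&=e(j,Y)\oplus e(j,Y),\\
F_2(j,Y,X)&=e(e(j,Y),X)\otimes e(e(j,Y),X).
\end{align*}

\begin{corollary}\label{cor:cert}
Suppose that $j\in I$, that $Y,X\in M$, and that $\Cert(j,Y,X)$ holds. Then $2^{2^j}$ exists in $I$, and $\Cert(Sj,F_1(j,Y),F_2(j,Y,X))$ holds.
\end{corollary}

\begin{proof}
Two applications of Lemma \ref{lem:exp} give $e(j,Y)=2^j$ and $e(e(j,Y),X)=2^{2^j}$ in $I$. The values of $F_1$ and $F_2$ are therefore $2^{j+1}$ and $2^{2^{j+1}}$ in $I$. On $I$ the test $\Room$ has its intended meaning. This gives the first conjunct of the conclusion, and then Lemma \ref{lem:exp} gives the second.
\end{proof}

\section{Eliminating induction}\label{sec:elim}

\subsection{Using case analysis}\label{subsec:cases}

\begin{lemma}\label{lem:herbrand}
Let $\varphi(c,\vec x)$ be a test without parameters. Suppose that it holds in every reduced model of $\TC$, for all $c\in I$ and all $\vec x$. Then, over some finite set of case identities, the tests $\varphi(\overline m,\vec t\,)$ have short test proofs, where $m\in\Log$ and $\vec t$ are closed terms.
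\end{lemma}

\begin{proof}
Let $r(x,0)=0$, and let $r(x,Sy)$ be $r(x,y)$ if $x\le y$ and $Sy$ otherwise. Put $\rho x=r(x,c)$. This function is capped, and on unary numerals it computes the minimum with $c$.

For each test $\theta(x)$, possibly with further variables, let $w(0)=0$, and let $w(Sy)$ be $y$ if $\theta(y)$ and $w(y)$ otherwise. Write $\Psi(u)$ for $u<c\wedge\theta(u)\wedge\neg\theta(Su)$, and $s\simeq t$ for $\theta(s)\leftrightarrow\theta(t)$. Consider the following tests, for all $\theta$:
\begin{enumerate}
\item[(H1)] $0\le x\le c$;\quad $x\le y\vee y\le x$;\quad $x\le y\le z\to x\le z$;\\ $x<c\to x<Sx$;\quad $x<y\to Sx\le y$.
\item[(H2)] $\rho0\simeq0$;\quad $\rho c\simeq c$;\quad $\rho x\simeq x$;\\ $x<c\to\rho Sx\simeq Sx$;\quad $x\le y\le x\to x\simeq y$.
\item[(H3)] $\theta(0)\wedge\neg\theta(x)\to\Psi(\rho w(x))$.
\end{enumerate}
Substitute $\rho x',\rho y',\rho z'$ for $x,y,z$, and quantify universally over all variables except $c$. Call the resulting theory $H(c)$.

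If $M\models\TC+H(c)$, then so does $M/{\approx}$. In this quotient (H2) yields actual equalities, so the range of $\rho$ is a scale with greatest element $c$. Thus $\varphi(c,\vec x)$ holds in the quotient, and hence in $M$. By Herbrand's theorem there are finitely many instances $H_i(c,\vec x)$ of members of $H(c)$ such that $\bigwedge_iH_i\to\varphi$ is a valid test. It remains to find short proofs of each $H_i(\overline m,\vec t\,)$.

First let $x,y,z$ in (H1)--(H3) be numerals at most $\overline m$, with arbitrary closed terms for the further variables of $\theta$. Then (H1) and (H2) follow by evaluation. The test (H3) is valid for $x=0$. Its instance at $Sx$ follows, by a valid inference, from its instance at $x$ together with $x<c$ and $\Psi(x)\to\Psi(\rho x)$. For a numeral $x$ below $\overline m$, the last two premises are obtained by evaluation. This proves (H3) for $\overline0,\dots,\overline m$ in turn.

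Next, for any test $\Phi$, the tests
\[
\Phi(0)\to\Phi(r(u,0)),\qquad \Phi(r(u,y))\wedge\Phi(Sy)\to\Phi(r(u,Sy))
\]
are valid. So $\Phi(r(t,\overline m))$ follows from $\Phi(\overline0),\dots,\Phi(\overline m)$ in $O(m)$ steps, for any closed $t$. Apply this to $x,y,z$, one variable at a time. The construction uses polynomially many instances of finitely many case identities.
\end{proof}

\begin{proposition}\label{prop:cases}
For every 2-Exp provable sentence $\forall a\,\psi(a)$ there is a finite set $E$ of case identities such that $S^1_2\vdash\Con_0(E)\to\forall a\,\psi(a)$.
\end{proposition}

\begin{proof}
Let $k$ be as in Definition \ref{def:2exp}. Choose a $\Sigma^B_0$ formula $\sigma(W,m)$ saying that the bits of $W$ below $m$ record a computation which establishes $\neg\psi(a)$ for an input $a$ with $|a|^k\le m$. We take it to mention $W$ only in the form $t<m\wedge t\in W$. By (F2), $V^1$ proves
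\[
y=2^m\wedge z=2^y\ \to\ \neg\sigma(W,m),
\]
since a number $x$ of length $z$ has $\lambda(x)\ge m$. This is a $\Sigma^B_0$ formula, so $TV^0$ proves it.

Translate $t\in W$ by $\one(w\ominus t)$. By Proposition \ref{prop:model} and Corollary \ref{cor:cert}, Lemma \ref{lem:herbrand} applies to both of the tests
\begin{gather}
\Cert(c,Y,X)\to\Cert(Sc,F_1(c,Y),F_2(c,Y,X)),\label{eq:step}\\
\Cert(c,Y,X)\to\neg\sigma^*(w,c).\label{eq:end}
\end{gather}

Now reason in $S^1_2$, and suppose $\neg\psi(a)$. There are $m\in\Log$ and a string $w$ for which $\sigma^*(\overline w,\overline m)$ is true. Lemma \ref{lem:eval} gives a proof of this test. Define closed terms
\[
Y_0=S0,\quad X_0=SS0,\quad Y_{j+1}=F_1(\overline j,Y_j),\quad X_{j+1}=F_2(\overline j,Y_j,X_j).
\]
The sizes of $Y_j$ and $X_j$ are $O(j^2)$ and $O(j^3)$. The test $\Cert(0,Y_0,X_0)$ is proved by evaluation. Then $m$ instances of \eqref{eq:step} give $\Cert(\overline m,Y_m,X_m)$, and an instance of \eqref{eq:end} gives $\neg\sigma^*(\overline w,\overline m)$.

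We thus have a test proof of the false test $S0$, over a finite set of case identities that does not depend on $a$. Lemma \ref{lem:tree} gives a ground derivation of $S0=0$, and the equations for $K$ then give $s_0\eps=s_1\eps$.
\end{proof}

\subsection{Using BASIC}\label{subsec:basic}

The recursions in $\TB$ are truncated, so Proposition \ref{prop:cases} does not apply to it directly. We give a separate argument. The symbols now have their numerical meanings.

Besides the elementary laws of order, addition, multiplication and halving, $\BASIC$ contains monotonicity of $|x|$, the equation $|x\#y|=|x|\cdot|y|+1$, and the implication
\begin{equation}\label{eq:smash}
|w|=|u|+|v|\to w\#1=(u\#1)\cdot(v\#1).
\end{equation}
We need two consequences:
\begin{equation}\label{eq:facts}
|y|=|x|+1\to 1\#y=2\cdot(1\#x),\qquad |x\cdot x+1|\le2|x|+1.
\end{equation}
For $x\ne0$, the first follows from the axioms saying that $1\#(2x)=2\cdot(1\#x)$ and that $\#$ depends only on lengths. For $x=0$ we have $1\#0=1$, and $1\#1=2$ follows by cancellation from $(1\#1)\cdot(1\#1)=1\#2=2\cdot(1\#1)$. For the second, put $w=\half{(x\#2)}$, so that $|w|=2|x|$. Since $x<x\#1$, \eqref{eq:smash} gives $x\cdot x+1\le w\#1$, whose length is $2|x|+1$.

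Limited recursion defines parity, minimum, and branching on $x=0$, and their properties need no induction. Moreover, $x\le y$ if and only if $\min\{2x,2y+1\}$ is even. Hence $\TB$ has definition by cases on every open formula.

Call an element $a$ of a model of $\TB$ \emph{good} if, for every open $\theta$ with parameters,
\[
\theta(0)\wedge\forall y\le a\,(\theta(\half y)\to\theta(y))\ \to\ \forall y\le a\,\theta(y).
\]

\begin{lemma}\label{lem:good}
In every model of $\TB$ the following hold.
\begin{enumerate}
\item If $a$ is good, then ordinary induction for open formulas holds on $[0,a]$.
\item If $|a|$ is good, then $a$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $R(u,0)=u$ and $R(u,y)=\half{R(u,\half y)}$ for $y\ne0$, with bound $u$. The bound never changes a value.

(1) By goodness, $|R(a,y)|+|y|=|a|$ for $y\le a$. Put $D(y)=1\#R(a,y)$. Then $D(0)>a$ and $D(a)=1$, and \eqref{eq:facts} gives $D(\half y)=2D(y)$ for $0<y\le a$.

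Suppose $\theta(0)$ and $\neg\theta(b)$, where $b\le a$. Let $\eta(u)$ be $u\le b\wedge\theta(u)$. Put $U(0)=0$. For $y\neq0$, let $U(y)$ be $U(\half y)+D(y)$ if this number satisfies $\eta$, and $U(\half y)$ otherwise; the bound is $b$. By goodness, $\eta(U(y))\wedge\neg\eta(U(y)+D(y))$ for all $y\le a$. Thus $u=U(a)$ satisfies $u<b$, $\theta(u)$ and $\neg\theta(u+1)$.

(2) With bound $1\#a$, define
\[
Z(0)=0,\qquad Z(2y+1)=Z(y)\#2,\qquad Z(2y)=\half{(Z(y)\#2)}\quad(y\ne0).
\]
Goodness of $|a|$ gives $|Z(i)|=i$ for $i\le|a|$. In the induction step the proposed value has length $i<|1\#a|$, so it is below the bound. Put $z_i=\half{(1\#Z(i))}$. By \eqref{eq:facts}, we have $z_0=0$, $z_{i+1}\ne0$ and $\half{z_{i+1}}=z_i$ for $i<|a|$.

Suppose that $\theta$ satisfies the premises in the definition of goodness of $a$, but fails at $b\le a$. Put $b_i=R(b,z_i)$, so that $b_0=b$ and $b_{i+1}=\half{b_i}$. By (1) for $|a|$, induction on $i\le|b|$ gives
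\[
\neg\theta(b_i)\ \wedge\ |b_i|+i=|b|.
\]
At $i=|b|$ we obtain $\neg\theta(0)$, a contradiction.
\end{proof}

Introduce the symbol $Q(x)=x\#x$. Let $N_m$ be the term $Q(Q(\cdots Q(2)\cdots))$ with $m$ occurrences of $Q$. By Herbrand's theorem, a fixed open formula true in all models of $\TB$ has short ground proofs of its closed instances.

\begin{lemma}\label{lem:ground}
Let $\varphi(\vec x)$ be a theorem of $\PV$. Its instances in which each variable is replaced by a binary numeral or a term $N_m$ have short ground proofs in $\TB$.
\end{lemma}

\begin{proof}
Call an open formula $\Theta(y,\vec p)$ \emph{progressive} if $\Theta(0,\vec p)$ and $\Theta(\half y,\vec p)\to\Theta(y,\vec p)$ hold in all models of $\TB$. Let $\TB^+$ be $\TB$ with the axioms
\begin{equation}\label{eq:plus}
y\le||z||\to\Theta(y,\vec p)
\end{equation}
for all progressive $\Theta$.

Given an open $\theta$, let $w(0)=0$. For $y\ne0$, let $w(y)$ be $y$ if $\theta(\half y)$, and $w(\half y)$ otherwise, with bound $y$. The formula
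\[
\theta(0)\wedge\neg\theta(y)\ \to\ w(y)\le y\wedge\theta(\half{w(y)})\wedge\neg\theta(w(y))
\]
is progressive. So every $||z||$ is good in a model of $\TB^+$. By two applications of Lemma \ref{lem:good}(2), every element is good, and hence $\varphi$ holds. By Herbrand's theorem, $\varphi$ follows propositionally from finitely many instances of axioms of $\TB^+$. We must prove the resulting closed instances of \eqref{eq:plus}.

For each term $t(\vec x)$ there is a constant $k$ such that
\begin{equation}\label{eq:bound}
|v|\le v\wedge\textstyle\bigwedge_i\lambda(x_i)\le v\ \to\ \lambda(t)\le v+k
\end{equation}
holds in all models of $\TB$. To see this, note that \eqref{eq:facts} gives $\lambda(Q(u))\le\lambda(u)+1$. If $u\ge2$ and $x,y\le u$, then each of $Sx$, $x+y$, $x\cdot y$, $\half x$ and $x\#y$ has length at most $|Q(u)|$. For the remaining basic function, $\lambda(|x|)=|\lambda(x)|\le|v|\le v$. The hypothesis $|v|\le v$ passes from $v$ to $v+1$, so these bounds compose. A function defined by limited recursion is bounded by its initial term or its bounding term. This proves \eqref{eq:bound}.

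Take for $v$ a unary numeral exceeding by two the size of every substituted term. The hypotheses of \eqref{eq:bound} have short proofs, by repeated use of $|2x+i|\le|x|+1$ and $\lambda(Q(u))\le\lambda(u)+1$. Consider a closed instance $s\le||t||\to\Theta(s,\vec r)$. Its hypothesis implies $|s|\le v+k$, and hence that $v+k$ halvings take $s$ to $0$. Starting from $\Theta(0,\vec r)$, we apply progressiveness $v+k$ times and obtain $\Theta(s,\vec r)$.
\end{proof}

\begin{proposition}\label{prop:basic}
$S^1_2+\Con_0(\TB)$ proves every 2-Exp provable sentence.
\end{proposition}

\begin{proof}
True instances of a fixed open formula at binary numerals have short ground proofs, by evaluation as in Lemma \ref{lem:eval}. The recursion laws on binary notation for Buss's symbols are theorems of $\PV$, so Lemma \ref{lem:ground} supplies their instances. For the other symbols the laws are axioms.

Suppose $S^1_2\vdash|a|^k\le\lambda(x)\to\psi(a)$. By (F1), $\PV$ proves
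\[
v<||x||\to2v<||Q(x)||,\qquad v<||x||\wedge|a|^k\le|v|\to\psi(a).
\]
Reason in $S^1_2$. Given $a$, let $m=|a|^k$. Starting from $1<||N_0||$, use Lemma \ref{lem:ground} for $m$ instances of the first formula to prove $2^m<||N_m||$, with $2^m$ written as a binary numeral. An instance of the second formula then gives a ground proof of $\psi$ at the numeral for $a$. If $\psi(a)$ is false, evaluation gives a ground proof of its negation.
\end{proof}

\section{Unprovability of consistency}\label{sec:con}

We first bound the resources needed to verify a $\PV$-proof. For consistency, the bound is Dowd's \cite{Dowd}. We include a proof for our formulation.

\begin{lemma}[$S^1_2$]\label{lem:sound}
For a suitable constant $c$, the following holds for each fixed open formula $\varphi(\vec y)$. Let $p$ be a $\PV$-proof of $\varphi$, let $n=|p|$ and $\ell\ge2$, and suppose $\ell^{2^{cn^2}}\in\Log$. Then $\varphi(\vec y)$ holds for all $\vec y$ of length at most $\ell$.
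\end{lemma}

\begin{proof}
Put $D=3^n$ and $W=\ell^{D^{n+1}}$. Construct a Boolean circuit on $W$-bit numbers for every term and symbol in $p$, including those inside definitions. Buss's operations are computed correctly, except that a result too large to fit is replaced by $2^W-1$. Composition is implemented by composing circuits, and recursion by $W$ consecutive stages. The circuits have size $W^{O(n)}$, so they exist by the hypothesis. Evaluation of these circuits interprets the terms of $p$ in polynomial time. By construction, the defining axioms hold in this interpretation whenever the displayed argument $2y+i$ does not overflow.

Let $s$ be the size of a term with all definitions written out. If its arguments have length at most $L\ge2$, its value has length at most $L^{3^s}$. This follows by $\Pi^b_1$ length induction on the term: the basic operations give length at most $L^3$, exponents multiply under composition, and a recursion is bounded by its initial or bounding term. For the terms in $p$, the bound is at most $L^D$.

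Now use $\Pi^b_1$ length induction on $i$ to show that the first $i$ lines of $p$ hold under all assignments of length at most $\ell^{D^{n-i}}$. Under these assignments no subterm of a line overflows, so the axioms hold. Propositional inferences preserve truth. A substitution raises the bound on lengths to at most its $D$th power, which the induction hypothesis covers. The induction rule is verified by length induction on the binary prefixes of the assigned value.

There are at most $n$ lines, so the last holds for assignments of length at most $\ell$. For the finitely many symbols of $\varphi$, external induction on their definitions shows that the circuit values are the true values, the same growth estimate excluding overflow.
\end{proof}

Taking $\varphi$ to be $0=1$ and $\ell=2$ shows that $\Con(\PV)$ is 2-Exp provable.

\begin{theorem}\label{thm:equiv}
There are a finite set $F$ of feasible symbols and a finite set $E$ of case identities in these symbols such that $S^1_2$ proves the equivalence of the following statements.
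\begin{enumerate}
\item $\PV$ is consistent.
\item Tree-like equational $\PV^-$ with the case rule, restricted to $F$, does not prove $s_0\eps=s_1\eps$.
\item There is no Frege proof of $s_0\eps=s_1\eps$ from closed instances, in the symbols $F$, of the defining equations, the equality axioms and the case axiom.
\item $\Con_0(E)$.
\item $\TB$ is consistent.
\item $\Con_0(\TB)$.
\end{enumerate}
Over $S^1_2$, each of them axiomatizes the 2-Exp provable sentences.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:cases} to $\Con(\PV)$ to obtain $E$. Then (4) implies (1). Each member of $E$ has a fixed proof with the case rule, by Lemma \ref{lem:complete}. By Herbrand's theorem it also has a fixed propositional derivation from instances of the axioms of $\TC$ and of equality. Let $F$ contain $P$, $K$, the symbols of all these proofs, and the symbols in their definitions.

In a ground derivation from $E$, we may replace every maximal subterm headed by a symbol outside $F$ by $\eps$. Inserting instances of the fixed proofs then shows that (2) implies (4) and that (3) implies (4). In the latter case the assumption $s_0\eps\ne s_1\eps$ is discharged at the end.

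Conversely, replace the symbols of $F$ by the corresponding symbols of $\PV$. By feasibility and (F1), their defining equations and the case axiom become theorems of $\PV$. The case rule is simulated by substituting $Px$ for $x$ in its successor premises and using the case axiom. So (1) implies (2) and (3).

Clearly (1) implies (5), and (5) implies (6). By Proposition \ref{prop:basic}, (6) implies every 2-Exp provable sentence, and (1) is such a sentence.
\end{proof}

\begin{theorem}\label{thm:unprov}
None of the statements in Theorem \ref{thm:equiv} is provable in $V^1_2+\Omega$. In particular, none is provable in $S_2$. Each of them implies, over $S^1_2$, every $\forall\Pi^b_1$ theorem of $V^1_2+\Omega$.
\end{theorem}

\begin{proof}
We first show that, for open $\psi$,
\begin{equation}\label{eq:transfer}
V^1_2+\Omega\vdash\forall a\,\psi(a)\quad\Longrightarrow\quad S^1_2\vdash|a|^2\le\lambda(x)\to\psi(a).
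\end{equation}
Take $a,x$ in a model of $S^1_2$ with $|a|^2\le\lambda(x)$. If $a$ is standard, $\psi(a)$ holds because it is true. Otherwise $2^a\in\Log$. Every standard iterate of each $\omega_k$ is eventually below $2^a$ as a function of $a$, provably in $I\Delta_0$. So the initial segment $J$ generated from $a$ by the functions $\omega_k$ lies below $2^a$. By (F4), it carries a model of $V^1_2+\Omega$. Thus $\psi(a)$ holds in $J$. It also holds in the original model, since polynomial time predicates are absolute for such segments. This proves \eqref{eq:transfer}, and with it the last assertion of the theorem.

By the diagonal lemma, choose an open formula $\gamma(y)$ which, provably in $S^1_2$, says that $y$ is not a $\PV$-proof of
\begin{equation}\label{eq:godel}
|y|^2\le\lambda(x)\to\gamma(y).
\end{equation}

We claim that $\forall y\,\gamma(y)$ is 2-Exp provable. Reason in $S^1_2$. Suppose that $\neg\gamma(p)$ and $n^k\le\lambda(x')$, where $n=|p|$ and $k$ is a sufficiently large constant. Put $\ell=2^{2^{n^2}}$. Then
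\[
\ell^{2^{cn^2}}=2^{2^{(c+1)n^2}}\in\Log.
\]
Choose $x$ of length $\ell$, so that $\lambda(x)\ge n^2$. Since $p$ is a proof of \eqref{eq:godel}, Lemma \ref{lem:sound} shows that \eqref{eq:godel} holds for this $x$ and $y=p$. Hence $\gamma(p)$, a contradiction.

In particular $\forall y\,\gamma(y)$ is true, and by Theorem \ref{thm:equiv} it follows in $S^1_2$ from each of the six statements. If $V^1_2+\Omega$ proved one of them, it would prove $\forall y\,\gamma(y)$. By \eqref{eq:transfer} and (F1), the formula \eqref{eq:godel} would then have a $\PV$-proof $p$. This would make $\gamma(p)$ false.
\end{proof}

\begin{corollary}\label{cor:one}
There is a single equation, derivable by the case rule, whose addition to $\PV^-$ gives a system that $V^1_2+\Omega$ cannot prove consistent. This holds even for tree-like derivations from closed instances of the axioms, in finitely many feasible symbols.
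\end{corollary}

\begin{proof}
Two case identities $l=r$ and $l'=r'$ combine into the case identity $K(z,l,l',l')=K(z,r,r',r')$, where $z$ is new. Their closed instances are recovered by putting $z=\eps$ and $z=s_0\eps$. Combine the members of $E$ in this way, and apply Lemma \ref{lem:complete} and Theorem \ref{thm:unprov}.
\end{proof}

\section{Discussion}\label{sec:discuss}

\subsection{Relation to earlier consistency proofs}

The proofs in \cite{Beckmann,Y18,BY} allow a term to have an unknown value. The congruence constructed in \cite{Y26} likewise allows a class to contain no term headed by a constructor. The case axiom forbids exactly this. Theorems \ref{thm:equiv} and \ref{thm:unprov} show that no refinement of these methods can remove the unknown values while staying within $S_2$. In particular, $S^1_2$ proves the consistency of the system in Theorem \ref{thm:equiv}(3) without the case axiom \cite{Y26}, whereas $V^1_2$ does not prove it with that axiom.

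We restricted the string systems to finitely many feasible symbols in order to obtain equivalences. The unprovability statements pass to every larger system, including $\PV^-$ with the case rule and all its symbols.

\subsection{Relation to the result of Buss and Ignjatovi\'c}\label{subsec:BI}

The system of \cite{BI} has substitution and the larger list $\BASIC^e$. Our lower bound needs neither, and it uses only finitely many axioms of $\TB$. It therefore applies to any presentation in which these axioms are derivable for suitable symbols. For example, suppose that the bound in a recursion is imposed by some other operation which leaves values at most $k$ unchanged, and that minimum is definable, as it is from restricted subtraction. Replacing $h_i$ by $\min\{h_i,k\}$ then gives our scheme.

Thus the consistency proof in $S_2$ proposed in \cite{Y18} does not exist. By Corollary \ref{cor:one}, neither does the consistency proof announced in \cite{Y19} for induction-free $\PV$ with an arbitrary finite set of true axioms.

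Yamagata \cite{Y18} pointed out that the passage in \cite{BI} from propositional to purely equational reasoning depends on induction, because it needs a provably correct equality function. Theorem \ref{thm:equiv}(2) shows that the purely equational unprovability statement is true once case analysis is allowed. Our proof uses no equality function on arbitrary strings. Lemma \ref{lem:unique} takes its place.

\subsection{Separation of bounded arithmetic}

We have not decided whether $S^1_2=S_2$. Our results restrict the consistency statements that could separate them. If $S_2$ proves the consistency of a system, then it cannot also prove that the system simulates ground derivations from the finite set $E$. In particular, a candidate cannot combine proof by cases with the recursion equations of $\PV$ for arbitrary closed terms.

\end{document}
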